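# Nonlocal conservation laws with BV and Sobolev kernels: existence and uniqueness from one contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo, Crippa and Spinolo proved local existence for multidimensional nonlocal conservation laws with BV or Sobolev kernels, and uniqueness under an additional decay hypothesis. We obtain both results from a single contraction estimate in the supremum norm. The key step is to average the triangle inequality over a ball. The proof treats all exponents at once, uses no approximate solutions or compactness, and removes the decay hypothesis. We also give a short proof of their non-selection theorem after blow-up.

## 1. Introduction

We study the Cauchy problem

$$
\partial_t u+\operatorname{div}\big[u\,V(t,x,u*\eta)\big]=0,\qquad u(0,\cdot)=u_0, \tag{1}
$$

where $x\in\mathbb R^d$ and the convolution is in space. Fix $p\in[1,\infty]$, let $1/p+1/q=1$, and let $u_0\in L^q(\mathbb R^d)$ have any sign. We assume that $V:[0,\infty)\times\mathbb R^d\times\mathbb R^N\to\mathbb R^d$ is $L$-Lipschitz, with $L>0$, and that

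$$
\eta\in L^p(\mathbb R^d;\mathbb R^N),\qquad \|\eta(\cdot+h)-\eta\|_p\le K|h|\quad\text{for all }h\in\mathbb R^d. \tag{2}
$$

Condition (2) holds in the two cases considered in [CCS]:

* $\eta\in BV$, with $p=1$, $q=\infty$ and $K=|D\eta|(\mathbb R^d)$;
* $\eta\in W^{1,p}$, with $1<p\le\infty$ and $K=\|\nabla\eta\|_p$.

This is the usual translation estimate: integrate the gradient along segments for a mollification of $\eta$, then pass to the limit. By Hölder's inequality, (2) gives

$$
\|f*\eta\|_\infty\le\|\eta\|_p\|f\|_q,\qquad \operatorname{Lip}(f*\eta)\le K\|f\|_q . \tag{3}
$$

As in [CCS], a *solution on $[0,T)$* is a function $u\in L^\infty((0,T);L^q(\mathbb R^d))$ such that, with $b=V(t,x,u*\eta)$,

$$
\int_0^T\!\!\int u\,(\partial_t\varphi+b\cdot\nabla\varphi)\,dx\,dt+\int u_0\,\varphi(0,\cdot)\,dx=0
\quad\text{for all }\varphi\in C_c^\infty([0,T)\times\mathbb R^d). \tag{4}
$$

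**Theorem 1.** *Under these assumptions the following hold.*

**(a)** *Problem (1) has a solution on $[0,T^*)$ with $\|u(t)\|_q\le 2\|u_0\|_q$, where*

$$
T^*=\frac{\ln 2}{dL\,(1+2K\|u_0\|_q)} .
$$

*If $p=\infty$, it has a solution on $[0,T)$ for every finite $T$.*

**(b)** *For every $T\in(0,\infty]$, problem (1) has at most one solution on $[0,T)$.*

### Previous results

For Lipschitz or smoother kernels, well-posedness is proved in [CL, KP, KPS], among other works. BV kernels in one dimension are treated in [GR, CDKP].

In several dimensions, the best result I know is that of Colombo, Crippa and Spinolo. Their Theorem 1.1 in [CCS] is the local existence statement in (a). Their Theorem 1.2 is (b) under the additional hypothesis

$$
u_0\in L^1\qquad\text{or}\qquad \lim_{R\to\infty}R^d\,\|\eta\|_{L^p(\{|x|>R\})}=0. \tag{D}
$$

Their existence proof regularizes the data and invokes the well-posedness theorem for smooth kernels. It then derives an a priori bound and passes to the limit, using weak compactness and the Arzelà–Ascoli theorem in a weak topology. Their uniqueness proof is a separate seven-step argument with a weighted integral distance between flows. Hypothesis (D) serves to control that integral at infinity.

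The later paper [Ch] allows a nonlinear mobility, but its well-posedness theorem assumes a bounded BV kernel and BV data, so it does not contain these results. I know of no other proof of them.

### What is new

* One estimate, (8) below, proves existence and uniqueness for BV and Sobolev kernels simultaneously. No result on nonlocal equations is used, even for smooth kernels.
* Hypothesis (D) is removed, so uniqueness holds in the whole existence class.
* The remaining result of [CCS], their Theorem 1.3, is proved in Section 5 by computing the limit of the characteristics directly.

The tools are the Cauchy–Lipschitz and Banach fixed point theorems, Rademacher's theorem, bi-Lipschitz change of variables, and the inequalities of Hölder, Minkowski and Grönwall.

Several ideas are borrowed. Taking the nonlocal term $u*\eta$ as the unknown of a fixed point problem is the method of [KP, KPS, CDKP]. Goatin and Rossi [GR] observed in one dimension that uniform displacement is the right distance for BV kernels. The pointwise inequality in Lemma 3 is a single-scale version of Hajłasz's inequality [H], whose maximal-function form was applied to flows in [CD]. Related estimates for nonnegative densities come from optimal transport [Lo, S]. The exponential weight in time is Bielecki's standard device.

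Throughout, we work with Borel representatives of all functions.

## 2. The linear equation

This section recalls the classical method of characteristics. It is quoted without proof in [CCS], and we include the proof for completeness.

Let $T<\infty$. Let $b:[0,T]\times\mathbb R^d\to\mathbb R^d$ be Borel, locally bounded, and $\Lambda$-Lipschitz in $x$. The Cauchy–Lipschitz theorem gives a flow

$$
X_t(a)=a+\int_0^t b(s,X_s(a))\,ds .
$$

Each $X_t$ is a bijection, and both $X_t$ and $X_t^{-1}$ are $e^{\Lambda T}$-Lipschitz. Hence $|\det DX_t|\ge e^{-d\Lambda T}$ a.e., and a change of variables gives

$$
\|f\circ X_t\|_p\le J\|f\|_p,\qquad J:=e^{d\Lambda T/p}. \tag{5}
$$

**Lemma 2.** *For this given $b$, identity (4) has exactly one solution $u\in L^1_{\rm loc}([0,T)\times\mathbb R^d)$, namely*

$$
u(t,X_t(a))=\frac{u_0(a)}{|\det DX_t(a)|}. \tag{6}
$$

*For every $t\in[0,T]$ it satisfies*

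$$
\int f\,u(t)\,dx=\int f(X_t(a))\,u_0(a)\,da\quad(f\in L^p),\qquad \|u(t)\|_q\le J\|u_0\|_q . \tag{7}
$$

*Proof.* By mollification, (4) is equivalent to the same identity for all Lipschitz $\varphi$ with compact support in $[0,T)\times\mathbb R^d$. The homeomorphism $\Psi(t,a)=(t,X_t(a))$ is locally bi-Lipschitz. It therefore preserves null sets, and $\varphi\mapsto\zeta=\varphi\circ\Psi$ is a bijection of this class of test functions. By Rademacher's theorem and the chain rule,

$$
\partial_t\zeta=(\partial_t\varphi+b\cdot\nabla\varphi)\circ\Psi\quad\text{a.e.}
$$

Put $U(t,a)=u(t,X_t(a))\,|\det DX_t(a)|$. Substituting $x=X_t(a)$ turns (4) into

$$
\int_0^T\!\!\int\big(U(t,a)-u_0(a)\big)\,\partial_t\zeta\,da\,dt=0\quad\text{for all such }\zeta .
$$

Every $g\in C_c^\infty((0,T)\times\mathbb R^d)$ equals $\partial_t\zeta$ for $\zeta=-\int_t^T g\,ds$. So (4) holds if and only if $U=u_0$ a.e., which is (6). The identity in (7) follows by the same substitution. The bound then follows from (5) and duality. ∎

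## 3. The averaging lemma

We need to compare $\eta\circ X$ and $\eta\circ Y$ for two flow maps $X$ and $Y$. Integrating $\nabla\eta$ along segments would require (5) for the maps $(1-\theta)X+\theta Y$. This can fail when $d\ge2$, as it does for the identity and a planar rotation by $\pi$. We average over a ball instead.

**Lemma 3.** *Let $\eta$ satisfy (2). Let $X,Y:\mathbb R^d\to\mathbb R^d$ be Borel maps that both satisfy the inequality in (5), and suppose $|X-Y|\le\delta$ everywhere. Then*

$$
\|\eta\circ X-\eta\circ Y\|_p\le 2^{d+1}JK\delta .
$$

*Proof.* We may assume $\delta>0$. Set

$$
g(y)=\frac1{|B_\delta|}\int_{B_\delta(0)}|\eta(y+h)-\eta(y)|\,dh .
$$

By Minkowski's inequality and (2), $\|g\|_p\le K\delta$.

If $|y-z|\le\delta$, the ball of radius $\delta/2$ centred at $(y+z)/2$ lies in both $B_\delta(y)$ and $B_\delta(z)$. Averaging $|\eta(y)-\eta(z)|\le|\eta(s)-\eta(y)|+|\eta(s)-\eta(z)|$ over $s$ in this ball gives

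$$
|\eta(y)-\eta(z)|\le 2^d\big(g(y)+g(z)\big).
$$

Put $y=X(a)$ and $z=Y(a)$, take the $L^p$ norm in $a$, and apply (5) to $g$. ∎

Only one radius is used, so no maximal function appears and the case $p=1$ needs no separate treatment.

## 4. Proof of Theorem 1

**The map.** Fix $T<\infty$ and $A\ge0$. Let $\mathcal W_A$ be the set of bounded Borel functions $w:[0,T]\times\mathbb R^d\to\mathbb R^N$ that are $A$-Lipschitz in $x$. We identify two such functions if they agree for a.e. $t$. For any $\lambda>0$, the set $\mathcal W_A$ is complete in the metric

$$
\rho(v,w)=\operatorname*{ess\,sup}_{0<t<T}\;e^{-\lambda t}\sup_x|v(t,x)-w(t,x)| ,
$$

because uniform limits preserve the Lipschitz bound.

For $w\in\mathcal W_A$, the field $b=V(t,x,w(t,x))$ satisfies the hypotheses of Section 2 with $\Lambda=L(1+A)$. Let $X^w$ be its flow and $u^w$ the solution (6). Define

$$
\Gamma w(t,x):=(u^w*\eta)(t,x)=\int\eta\big(x-X^w_t(a)\big)\,u_0(a)\,da .
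$$

This function is Borel by Fubini's theorem. By (3) and (7), it is bounded and $JK\|u_0\|_q$-Lipschitz in $x$.

**The contraction estimate.** For $v,w\in\mathcal W_A$, subtracting the equations for the flows gives

$$
|X^v_t(a)-X^w_t(a)|\le\Lambda\int_0^t|X^v_s(a)-X^w_s(a)|\,ds+\frac L\lambda\,e^{\lambda t}\rho(v,w).
$$

By Grönwall's inequality,

$$
\sup_a|X^v_t(a)-X^w_t(a)|\le\delta(t):=\frac{Le^{\Lambda T}}{\lambda}\,e^{\lambda t}\rho(v,w).
$$

For each $x$, the function $\eta(x-\cdot)$ also satisfies (2). Hölder's inequality and Lemma 3 therefore give

$$
|\Gamma v(t,x)-\Gamma w(t,x)|\le 2^{d+1}JK\|u_0\|_q\,\delta(t).
$$

Choosing $\lambda>2^{d+2}JK\|u_0\|_q\,Le^{\Lambda T}$, we obtain

$$
\rho(\Gamma v,\Gamma w)\le\tfrac12\,\rho(v,w)\qquad\text{for all }v,w\in\mathcal W_A. \tag{8}
$$

No smallness of $A$ or $T$ has been used.

**Existence.** Take $A=2K\|u_0\|_q$ and $T=T^*$. Then $J=2^{1/p}\le2$, so $\Gamma$ maps $\mathcal W_A$ into itself. If $p=\infty$, then $J=1$ and this holds for every finite $T$.

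By (8) and Banach's theorem, $\Gamma$ has a fixed point $w=u^w*\eta$. By Lemma 2, $u^w$ solves (1) and $\|u^w(t)\|_q\le2\|u_0\|_q$.

**Uniqueness.** It suffices to treat finite $T$. Let $u_1,u_2$ be solutions on $[0,T)$. After setting them to zero on a null set of times, we have $\|u_i(t)\|_q\le M$ for some $M$ and all $t$. By (3), the functions $w_i=u_i*\eta$ belong to $\mathcal W_A$ with $A=KM$.

Lemma 2 gives $u_i=u^{w_i}$ a.e., so $\Gamma w_i=w_i$. Now (8) forces $w_1=w_2$, and hence $u_1=u_2$. ∎

**Remark (continuation).** By (7), $t\mapsto\int f\,u(t)\,dx$ is continuous on $[0,T^*]$ for $f\in C_c$. We can therefore restart from $u(T^*)$ and concatenate solutions. The norm at most doubles at each step, so the maximal lifespan is at least

$$
\sum_{j\ge1}\frac{\ln2}{dL\,(1+2^jK\|u_0\|_q)} .
$$

If $\|u(t)\|_q$ stays bounded, the step lengths are bounded below and the solution is global. This recovers the continuation statements that follow Theorem 1.1 in [CCS].

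## 5. Non-selection after blow-up

Let $d=N=1$, $V(t,x,\xi)=\xi$, $\eta=\mathbf 1_{(-1,0)}$ and $u_0=2\cdot\mathbf 1_{(0,1/2)}$. This is the blow-up example of [KP] used in [CCS]. For $t<1/2$ its solution is

$$
u(t,\cdot)=\frac{2}{1-2t}\,\mathbf 1_{[t,1/2]} .
$$

Indeed, $u(t)$ is the push-forward of $u_0$ under $a\mapsto a+t(1-2a)$. For $a\in[0,1/2]$ we have $u*\eta=1-2a$ along these lines, so they are characteristics.

**Theorem 4** ([CCS, Theorem 1.3]). *For each $\alpha\in[0,1]$ there are kernels $\eta_n\in W^{1,\infty}(\mathbb R)$, converging to $\eta$ in $L^1$, whose global solutions $u_n$ with datum $u_0$ satisfy the following.*

1. *For every $T<1/2$, $u_n\to u$ weakly-star in $L^\infty((0,T)\times\mathbb R)$.*
2. *$u_n\to\delta_{\alpha t+(1-\alpha)/2}$ weakly-star in $L^\infty((1/2,\infty);\mathcal M(\mathbb R))$.*

*Proof.* Following the idea of [CCS], we prescribe the value $\eta_n(0)=\alpha$. Take

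$$
\eta_n(x)=\max\big\{0,\ \min\{1,\ \alpha-nx,\ 1+n(x+1)\}\big\}.
$$

This kernel equals $1$ on $[-1,-1/n]$ and vanishes outside $[-1-1/n,\,1/n]$, so $\eta_n\to\eta$ in $L^1$. It is nondecreasing on $(-\infty,-1]$ and nonincreasing on $[-1,\infty)$.

Theorem 1 with $p=\infty$ gives a unique global solution $u_n$. By (6), it is nonnegative, has mass one, and is bounded on bounded time intervals. Its flow is increasing in $a$ and satisfies

$$
\partial_tX^n_t(a)=2\int_0^{1/2}\eta_n\big(X^n_t(a)-X^n_t(c)\big)\,dc. \tag{9}
$$

*Step 1: the endpoints.* Put $\ell_n(t)=X^n_t(0)$ and $r_n(t)=X^n_t(1/2)$. We have $\eta_n\ge\alpha$ on $[-1,0]$ and $\eta_n\le\alpha$ on $[0,\infty)$. So, as long as $r_n-\ell_n\le1$, equation (9) gives

$$
\ell_n'\ge\alpha\ge r_n'. \tag{10}
$$

Since $r_n-\ell_n$ starts at $1/2$, it never exceeds $1/2$, and (10) holds for all times.

*Step 2: compression.* Let $m(t)=\|u_n(t)\|_\infty$ and $\sigma(t)=\exp(-\int_0^tm)$. The negative part of $\eta_n'$ has integral $1$ and $u_n\ge0$, so $\partial_x(u_n*\eta_n)\ge-m(t)$. By Grönwall's inequality,

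$$
X^n_t(a)-X^n_t(c)\ge\sigma(t)(a-c)\qquad\text{for }a>c.
$$

Then (6) gives $m\le2/\sigma$. Thus $\sigma'=-m\sigma\ge-2$ a.e., and $\sigma(t)\ge1-2t$. For $t<1/2$ we conclude that

$$
\|u_n(t)\|_\infty\le\frac2{1-2t},\qquad |X^n_t(a)-X^n_t(c)|\ge(1-2t)\,|a-c|. \tag{11}
$$

*Step 3: the limit.* Fix $t<1/2$ and distinct $a,c\in[0,1/2]$. The difference $X^n_t(a)-X^n_t(c)$ has the sign of $a-c$, and its modulus lies between $(1-2t)|a-c|$ and $1/2$. So the integrand in (9) equals $\mathbf 1_{\{c>a\}}$ for all large $n$. Integrating (9) in time and using dominated convergence, we get

$$
X^n_t(a)\to a+t(1-2a)\qquad\text{for }t,a\in[0,1/2].
$$

In particular, $\ell_n(1/2)$ and $r_n(1/2)$ both tend to $1/2$. For $t\ge1/2$ and $a\in[0,1/2]$, inequality (10) gives

$$
\ell_n(\tfrac12)+\alpha(t-\tfrac12)\le X^n_t(a)\le r_n(\tfrac12)+\alpha(t-\tfrac12).
$$

Hence $X^n_t(a)\to\alpha t+(1-\alpha)/2$.

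For $f\in C_0(\mathbb R)$, the integral $\int f\,u_n(t)\,dx=2\int_0^{1/2}f(X^n_t(a))\,da$ therefore tends to $\int f\,u(t)\,dx$ if $t<1/2$, and to $f(\alpha t+(1-\alpha)/2)$ if $t\ge1/2$. It is bounded by $\|f\|_\infty$. Dominated convergence in time now gives convergence against every test function in $L^1((0,\infty);C_0(\mathbb R))$, which proves assertion 2. Together with the uniform bound in (11) and the density of $C_c$ in $L^1$, it also proves assertion 1. ∎
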